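\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\iota}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Up}{\Upsilon}
\newcommand{\wh}{\widehat}
\newcommand{\tPs}{\widetilde{\Psi}}
\newcommand{\kna}{{}^{k}\nabla}
\newcommand{\tr}[4]{\bigl(\,#1\bigm|#2,\ #3\bigm|#4\,\bigr)}

\begin{document}

\title[Conformal Killing forms]{The conformal Killing equation on forms --
a short proof of the invariant prolongation}
\author{Claude}
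\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gover and \v Silhan that conformal
Killing forms correspond bijectively to the parallel sections of an explicit
conformally invariant connection. We express their connection by a closed
formula in the tractor curvature, from which its invariance can be read off.
After a gauge transformation the formula is symmetric under the interchange of
exterior and interior multiplication. This symmetry and conformal invariance
reduce the required curvature calculation to two contractions. All ranks,
dimensions and signatures are treated together.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a manifold of dimension $n\geq 3$ with a metric of any signature,
and let $1\leq k\leq n-1$. A $k$-form $\si$ is a \emph{conformal Killing form}
if
\begin{equation}\label{intro}
\na_c\si=\io_c\al+\ep_c\nu
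\end{equation}
for some $(k+1)$-form $\al$ and $(k-1)$-form $\nu$, where $\ep_c$ and $\io_c$
are exterior and interior multiplication. When $\si$ is given weight $k+1$,
this condition depends only on the conformal class. Gover and \v Silhan
\cite[Theorem 3.9]{GS} wrote down a conformally invariant splitting operator
$\D$, and a conformally invariant modification $\kna=\na-\tPs$ of the normal
connection on tractor $(k+1)$-forms. They proved that $\D$ identifies the
solutions of \eqref{intro} with the parallel sections of $\kna$.

This paper has two aims: 1.\ to replace the component formula for $\tPs$ by the
closed formula
\begin{equation}\label{closed}
\tPs_c=-\frac{1}{k(n-k)}\,(\Theta_c+\na_cE),
\end{equation}
in which $\Theta_c$ and $E$ are simple algebraic actions of the tractor
curvature, see \eqref{Theta}; and 2.\ to derive from this a short proof of the
whole theorem, for the same $\D$ and the same $\tPs$, see Theorem \ref{main}.

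The equation goes back to Tachibana \cite{Tach} and Kashiwada \cite{Kash}. A
prolongation depending on the metric was found by Semmelmann \cite{Sem}, and
\cite{BCEG} gives such prolongations for a large class of equations. Invariant
connections for $k=1$ are in \cite{Go,Cap}. The proof in \cite{GS} for general
$k$ first closes up the system in a scale and then computes its failure to be
invariant. It cancels this failure with the divergence of an integrability
condition, and finally expands that divergence to obtain an algebraic
operator. A second approach is due to Hammerl \cite{Ham} and to Hammerl,
Somberg, Sou\v cek and \v Silhan \cite{HSSS}. Using Kostant's Hodge
decomposition and an inductive normalisation, they obtain an invariant
prolongation connection for every first BGG operator. This general result
supplies an algorithm rather than a formula, and its connection is in general
not $\kna$. For conformal Killing forms the algorithm is carried out in
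\cite{Ham}, by decomposing into irreducibles and inverting the Kostant
Laplacian twice. The outcome is a combination of fifteen curvature terms.

From \cite{Ham,HSSS} (see also \cite{Cap}) we borrow the idea that it is
enough to show that the curvature of the modified connection is annihilated by
the Kostant codifferential. We prove the case that we need directly. What we
add is formula \eqref{closed} and, with it, a quick verification of this
condition in Proposition \ref{p.curv}. There are three reductions. The term
$\na_cE$ comes from a gauge transformation, so it can be dropped. By
invariance, only tractors with a single nonzero slot need to be tested.
Finally, $\Theta_c$ is symmetric between $\ep$ and $\io$, which halves what
remains. We need no integrability condition, no transformation law for $\tPs$
and no representation theory. Beyond the standard formulae recalled in Section
\ref{s.back}, the argument is self-contained.

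Several ingredients have appeared before. Exterior and interior multiplication
on form-tractors is developed in \cite{BG}, and our symmetry is an algebraic
form of the familiar Hodge duality of \eqref{intro}, cf.\ \cite{Sem}. The map
$E$ occurs in \cite{GS} as an ambiguity in the choice of $\D$, and a different
action of the tractor curvature is used in Section 4 of that paper for coupled
equations. Triangular gauge transformations between prolongation connections
also occur in \cite{EL}.

\section{Conformal geometry, form-tractors and the conformal Killing
equation}\label{s.back}

\subsection{Conformal geometry and tractor calculus}
The material of this subsection is standard, see \cite{BEG}, and our
conventions agree with \cite{GS}. Indices are abstract and are moved with the
conformal metric $\bg_{ab}$. We write $\cE^j[w]$ for the $j$-forms of weight
$w$, but usually leave weights implicit. A metric $g$ in the conformal class
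is called a \emph{scale}. Its curvature, defined by
$[\na_a,\na_b]v^c=R_{ab}{}^c{}_dv^d$, determines the Weyl, Schouten and Cotton
tensors through
$$
R_{abcd}=C_{abcd}+2\bg_{c[a}P_{b]d}+2\bg_{d[b}P_{a]c},\qquad
A_{abc}=2\na_{[b}P_{c]a}.
$$
Both $C$ and $A$ are totally trace-free. The Bianchi identities give
$C_{[abc]d}=0$, $A_{[abc]}=0$ and
\begin{equation}\label{Bianchi}
\na_dC_{cqab}+\na_cC_{qdab}+\na_qC_{dcab}
=2\bigl(\bg_{d[a}A_{b]cq}+\bg_{c[a}A_{b]qd}+\bg_{q[a}A_{b]dc}\bigr).
\end{equation}

A scale splits the standard tractor bundle $\cT$ by means of weighted tractors
$Y$, $Z_a$, $X$, whose only nonzero inner products are $h(X,Y)=1$ and
$h(Z_a,Z_b)=\bg_{ab}$. For $\wh g=e^{2\Up}g$ and $\Up_a=\na_a\Up$ one has
\begin{equation}\label{rescale}
\wh X=X,\qquad \wh Z_a=Z_a+\Up_aX,\qquad
\wh Y=Y-\Up^aZ_a-\tfrac12\Up^a\Up_aX .
\end{equation}
The normal tractor connection is conformally invariant. Coupled to the
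Levi-Civita connection, as all our connections will be, it satisfies
\begin{equation}\label{XYZ}
\na_cX=Z_c,\qquad \na_cZ_a=-P_{ca}X-\bg_{ca}Y,\qquad \na_cY=P_{ca}Z^a .
\end{equation}
Its curvature, defined by $[\na_a,\na_b]V^A=\Om_{ab}{}^A{}_BV^B$, is
\begin{equation}\label{Omega}
\Om_{abAB}=Z_A{}^pZ_B{}^qC_{abpq}-2X_{[A}Z_{B]}{}^pA_{pab}.
\end{equation}

\subsection{Forms and duality}\label{s.dual}
From now on $k$ is fixed and
$$
m:=n-k .
$$
The wedge product is the skew part of the tensor product. Accordingly, for a
$j$-form $f$ we put
$$
(\ep_cf)_{a^0\cdots a^j}=\bg_{c[a^0}f_{a^1\cdots a^j]},\qquad
(\io_cf)_{a^2\cdots a^j}=j\,f_{ca^2\cdots a^j}.
$$
With braces denoting anticommutators, we have
$\{\ep_a,\ep_b\}=\{\io_a,\io_b\}=0$ and $\{\ep_a,\io_b\}=\bg_{ab}$. On
$j$-forms, $\ep^a\io_a=j$ and $\io^a\ep_a=n-j$. Hence, if $f_c$ is a $1$-form
with values in $j$-forms,
\begin{equation}\label{contr}
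\begin{aligned}
2\ep^d\io_{[d}f_{c]}&=(j-1)f_c+\io_c\ep^df_d, &\qquad
2\ep^d\ep_{[d}f_{c]}&=\ep_c\ep^df_d,\\
2\io^d\ep_{[d}f_{c]}&=(n-j-1)f_c+\ep_c\io^df_d, &
2\io^d\io_{[d}f_{c]}&=\io_c\io^df_d .
\end{aligned}
\end{equation}

The \emph{dual} of an expression, written with a bar, is obtained by the
interchanges
$$
\ep\leftrightarrow\io,\qquad k\leftrightarrow m,
$$
keeping the order of the factors and all tensor coefficients. This preserves
the anticommutation relations, and it swaps the relations $\ep^a\io_a=k$ and
$\io^a\ep_a=m$ that hold on $k$-forms. So whenever we derive from these rules
an identity between operators on $k$-forms, the dual identity holds too.

\subsection{Tractor forms}
Let $\cV=\Lambda^{k+1}\cT$. In a scale we use $Z$ to regard forms as tractor
forms, and write the sections of $\cV$ as
$$
F=\tr{\si}{\al}{\nu}{\tau}:=Y\wedge\si+\al+X\wedge Y\wedge\nu+X\wedge\tau .
$$
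Here $\si\in\cE^k[k+1]$ is the \emph{top slot}, $\al\in\cE^{k+1}[k+1]$ and
$\nu\in\cE^{k-1}[k-1]$ are the \emph{middle slots}, and $\tau\in\cE^k[k-1]$ is
the \emph{bottom slot}. (The variables of \cite[Section 3]{GS} are $\si$,
$\mu=(k+1)\al$, $\nu$ and $\rho=-\tau$.) By \eqref{XYZ} the four slots of
$\na_cF$ are, in order,
\begin{equation}\label{normal}
\begin{gathered}
\na_c\si-\io_c\al-\ep_c\nu,\\
\na_c\al+P_{ca}\ep^a\si+\ep_c\tau,\qquad
\na_c\nu+P_{ca}\io^a\si-\io_c\tau,\\
\na_c\tau-P_{ca}\io^a\al+P_{ca}\ep^a\nu .
\end{gathered}
\end{equation}

Let $\ep^A$ and $\io^A$ be exterior and interior multiplication on
$\Lambda\cT$. Their contractions with $Z_{Aa}$ extend $\ep_a$ and $\io_a$, and
we keep these names for them. Their contractions with $X_A$ are denoted
$\ep_X$ and $\io_X$. These two have square zero, and anticommute with each
other and with $\ep_a$ and $\io_a$. They are invariant, while
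\begin{equation}\label{rescale2}
\wh\ep_a=\ep_a+\Up_a\ep_X,\qquad \wh\io_a=\io_a+\Up_a\io_X .
\end{equation}
Therefore $N_c:=\ep_c\io_X+\io_c\ep_X$ is conformally invariant. (Contraction
with $N^c$ is, up to a factor, the Kostant codifferential.) Explicitly,
\begin{gather}
\io_XF=\si-X\wedge\nu,\qquad \ep_XF=X\wedge Y\wedge\si+X\wedge\al,\label{XF}\\
N_cF=\tr{0}{\ep_c\si}{\io_c\si}{\ep_c\nu-\io_c\al}.\label{N}
\end{gather}
By \eqref{Omega} the curvature of $\na$ on $\cV$ is
\begin{equation}\label{curvV}
[\na_d,\na_c]=\Om_{dcAB}\ep^A\io^B=C_{dcpq}\ep^p\io^q+A_{pdc}N^p .
\end{equation}

Note that $N_c$ is the derivation of $\Lambda\cT$ with $N_cY=Z_c$,
$N_cZ_a=-\bg_{ca}X$ and $N_cX=0$. So \eqref{rescale} says that
$\exp(-\Up^aN_a)$ carries the splitting of $g$ to that of $\wh g$. In
particular the slots of a given $F$ obey
\begin{equation}\label{slots}
\wh\si=\si,\qquad \wh\nu=\nu+\Up^a\io_a\si .
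\end{equation}
It also yields the following test.

\begin{lem}\label{l.span}
A conformally invariant bundle map on $\cV$ is zero if, in every scale, it
annihilates all tractors of the form $\tr{\si}{0}{0}{0}$.
\end{lem}

\begin{proof}
Consider the span of these tractors at a point, over all scales. It is
preserved by $\exp(\Up^aN_a)$ for every covector $\Up_a$, and hence by $N_a$.
By \eqref{N} it therefore contains
\begin{align*}
N^a\tr{\io_a\al+\ep_a\nu}{0}{0}{0}&=\tr{0}{(k+1)\al}{(m+1)\nu}{0},\\
N^a\tr{0}{0}{\io_a\tau}{0}&=\tr{0}{0}{0}{k\tau}
\end{align*}
for all $\al$, $\nu$ and $\tau$. So it is the whole fibre.
\end{proof}

\subsection{The conformal Killing equation}\label{s.cke}
Given $\si\in\cE^k[k+1]$, put $t_c=\na_c\si-\io_c\al-\ep_c\nu$. Then
$\ep^ct_c=0$ and $\io^ct_c=0$ hold exactly when
\begin{equation}\label{alnu}
\al=\frac1{k+1}\,\ep^a\na_a\si,\qquad \nu=\frac1{m+1}\,\io^a\na_a\si .
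\end{equation}
With this choice $t_c$ is $\na_c\si$ with its skew and trace parts removed,
and the conformal Killing equation \eqref{intro} reads
\begin{equation}\label{ke}
t_c=0.\tag{CKE}
\end{equation}

\section{The invariant prolongation}

We begin by naming four actions of the curvature on forms:
\begin{align*}
Q&=\tfrac14C_{abpq}\ep^a\ep^b\io^p\io^q, &
U_c&=[\ep_c,Q]=\tfrac12C_{abcq}\ep^a\ep^b\io^q,\\
S&=\tfrac12A_{apq}\ep^a\io^p\io^q, &
S_c&=\{\ep_c,S\}=A_{aqc}\ep^a\io^q .
\end{align*}
Since $C$ and $A$ are trace-free, all the factors $\ep$ and $\io$ contracted
into one of them anticommute. In particular $\bar Q=Q$. The combinations that
occur in the connection are
$$
u_c=mU_c-\ep_cQ,\qquad s_c=mS_c-\ep_cS,\qquad r_c=s_c-\bar s_c .
$$
Thus $\bar u_c=k\bar U_c-\io_cQ$, $\bar s_c=k\bar S_c-\io_c\bar S$ and
$\bar r_c=-r_c$. In expressions such as $\na_dQ$ or $\na_du_c$ only the
coefficient tensor is differentiated.

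\begin{lem}\label{l.id}
On $k$-forms the following identities, and their duals, hold.
\begin{itemize}
\item[(i)] $\ep^cu_c=0$, \ $\io^cu_c=mQ$, \ $\io^cr_c=(n-1)S$ \ and \
$C_{dcpq}\ep^d\ep^p\io^q=U_c$.
\item[(ii)] $2\io^d\na_{[d}u_{c]}=-\na_cQ-m(m-2)S_c-\ep_cS$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The definitions give $\io^cU_c=2Q$ and $\io^cS_c=2S$. From $C_{[abc]d}=0$
we get $\ep^cU_c=0$ and $C_{dcpq}-C_{pcdq}=C_{dpcq}$, which prove the first
and last claims. From $A_{aqc}-A_{cqa}=-A_{qca}$ we get $\io^c\bar S_c=-S$.
Hence $\io^cu_c=2mQ-mQ$ and $\io^cr_c=2mS-(m+1)S+kS$.

(ii) Contract \eqref{Bianchi} with $\frac14\io^d\io^q\ep^a\ep^b$. On each side
the first and third terms contribute equally, and so
$$
\io^d\na_dU_c-\na_cQ
=A_{bdc}\io^d(\io^q\ep_q)\ep^b+\tfrac12A_{bqd}\io^d\io^q\ep_c\ep^b
=-(m-1)S_c+S\ep_c .
$$
That is,
$$
\io^d\na_dU_c=\na_cQ-(m-2)S_c-\ep_cS .
$$
Applying $\io^c$ gives $-2\io^d\na_dQ=\io^d\na_dQ-2(m-2)S-(m+1)S$, whence
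$\io^d\na_dQ=(m-1)S$. It remains to substitute these two results into
$$
2\io^d\na_{[d}u_{c]}
=m\,\io^d\na_dU_c-(\na_cQ-\ep_c\io^d\na_dQ)-m\na_cQ ,
$$
where the last term comes from (i).
\end{proof}

The splitting operator of \cite{GS} is $\D\si=\tr{\si}{\al}{\nu}{\tau}$, where
$\al$, $\nu$ and $t_c$ are as in Section \ref{s.cke} and
\begin{equation}\label{tau}
\tau=\frac1k\Bigl(\ep^a\na_a\nu+P_{ab}\ep^a\io^b\si-\frac1n\na^at_a\Bigr).
\end{equation}

\begin{lem}\label{l.D}
Let $F$ have top slot $\si$, and write $\na_cF=\tr{t_c}{\beta_c}{\gamma_c}{f_c}$.
Then $F=\D\si$ if and only if
\begin{equation}\label{norm}
\ep^ct_c=0,\qquad \io^ct_c=0,\qquad n\,\ep^c\gamma_c=\na^ct_c .
\end{equation}
The operator $\D$ is conformally invariant.
\end{lem}

\begin{proof}
By \eqref{normal} the first two conditions are \eqref{alnu} and the third is
\eqref{tau}. Suppose they hold in the scale $g$. Then $\ep^c\io_pt_c=t_p$.
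Applying \eqref{slots} to $\na_cF$ we find $\wh t_c=t_c$ and
$\ep^c\wh\gamma_c=\ep^c\gamma_c+\Up^pt_p$. The weight of $t$ equals its
valence, so the usual rule for the change of Levi-Civita connection reads
$$
\wh\na_at_c=\na_at_c-\Up_ct_a+\bg_{ac}\Up^pt_p
+\Up^p(\ep_a\io_p-\ep_p\io_a)t_c .
$$
Its trace is $\wh\na^ct_c=\na^ct_c+n\Up^pt_p$. Thus \eqref{norm} also holds in
the scale $\wh g$.
\end{proof}

We turn to the connection. The tractor curvature acts invariantly on
$\Lambda\cT$ through $\om_{ab}=\frac12\Om_{abAB}\ep^A\ep^B$ and through its
dual $\bar\om_{ab}=\frac12\Om_{abAB}\io^A\io^B$. On $\cV$ we define
\begin{equation}\label{Theta}
\begin{split}
\Theta_c&=\bigl(m\,\om_{cb}\io^b-\tfrac12\ep_c\,\om_{ab}\io^a\io^b\bigr)\io_X
+\bigl(k\,\bar\om_{cb}\ep^b-\tfrac12\io_c\,\bar\om_{ab}\ep^a\ep^b\bigr)\ep_X,\\
E&=\tfrac12\ep_X\,\om_{ab}\io^a\io^b\io_X .
\end{split}
\end{equation}
As usual $(\na_cE)F=\na_c(EF)-E\na_cF$.

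\begin{lem}\label{l.Theta}
The bundle maps $\Theta_c$, $E$ and $\na_cE$ are conformally invariant. On
$F=\tr{\si}{\al}{\nu}{\tau}$ they are given by
\begin{align*}
\Theta_cF&=\tr{0}{u_c\si}{\bar u_c\si}{r_c\si+u_c\nu-\bar u_c\al},\\
EF&=\tr{0}{0}{0}{Q\si},\\
(\na_cE)F&=\tr{0}{\ep_cQ\si}{-\io_cQ\si}{(\na_cQ)\si+Q\ep_c\nu+Q\io_c\al}.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{Omega}, $\om_{ab}=\frac12C_{abpq}\ep^p\ep^q-A_{pab}\ep_X\ep^p$. Hence
$$
\om_{cb}\io^b=U_c+\ep_XS_c,\qquad \tfrac12\om_{ab}\io^a\io^b=Q-\ep_XS,
$$
and dually. Now rescale \eqref{Theta} using \eqref{rescale2}. As
$\io_X^2=\ep_X^2=0$, the products $\io^b\io_X$, $\io^a\io^b\io_X$ and their
duals do not change. So $E$ and $\na_cE$ are invariant. In $\Theta_c$ only the
factors $\ep_c$ and $\io_c$ contribute to the change, which is
$-\Up_c(\ep_XQ\io_X+\io_XQ\ep_X)=0$.

The same display shows that $E=\ep_XQ\io_X$ and
$$
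\Theta_c=(u_c+\ep_Xs_c)\io_X+(\bar u_c+\io_X\bar s_c)\ep_X .
$$
The first two formulae now follow from \eqref{XF}, since $u_c,\bar u_c$ are
odd and $s_c,\bar s_c$ are even. The third follows from the second and
\eqref{normal}.
\end{proof}

We obtain a family of conformally invariant connections on $\cV$:
\begin{equation}\label{family}
\na^\lambda_c=\na_c+\frac1{km}\bigl(\Theta_c+\lambda\na_cE\bigr),
\qquad\lambda\in\mathbb{R}.
\end{equation}
The next result is the heart of the proof.

\begin{prop}\label{p.curv}
For each $\lambda$, the curvature $K_{dc}$ of $\na^\lambda$ satisfies
$N^dK_{dc}=0$.
\end{prop}

\begin{proof}
By Lemma \ref{l.Theta} and \eqref{N}, the compositions $E^2$, $E\Theta_c$,
$\Theta_cE$, $E(\na_cE)$ and $N^dE$ all vanish. So $G=1+\frac{\lambda}{km}E$
is invertible, and
\begin{equation}\label{gauge}
\na^\lambda=G^{-1}\circ\na^0\circ G,\qquad N^dG^{-1}=N^d .
\end{equation}
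We may therefore take $\lambda=0$.

By Lemma \ref{l.span} it suffices to evaluate $N^dK_{dc}$ at a point $x$, in
an arbitrary scale, on $F=\tr{\si}{0}{0}{0}$. Since $K$ is a tensor we may
assume that $\na\si=0$ at $x$. We have
$$
km\,K_{dc}F=km\,[\na_d,\na_c]F+2\na_{[d}(\Theta_{c]}F)
+2\Theta^{}_{[d}\na^0_{c]}F .
$$
At $x$ the top slot of $\na^0_cF$ vanishes, so the last term lies in the
bottom slot. The first term is given by \eqref{curvV}. The second is given by
\eqref{normal}, applied to $\Theta_cF=\tr{0}{u_c\si}{\bar u_c\si}{r_c\si}$.
Recalling that $\bar r_c=-r_c$, we get
$km\,K_{dc}F=\tr{L_{dc}\si}{M_{dc}\si}{\bar M_{dc}\si}{*}$ at $x$, where
\begin{align*}
L_{dc}&=km\,C_{dcpq}\ep^p\io^q-2\io_{[d}u_{c]}-2\ep_{[d}\bar u_{c]}
=\bar L_{dc},\\
M_{dc}&=km\,A_{pdc}\ep^p+2\na_{[d}u_{c]}+2\ep_{[d}r_{c]} .
\end{align*}
According to \eqref{N} we must show that, on $k$-forms,
$$
\ep^dL_{dc}=0,\qquad \io^dL_{dc}=0,\qquad \io^dM_{dc}=\ep^d\bar M_{dc}.
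$$
Now \eqref{contr} and Lemma \ref{l.id} give
\begin{align*}
\ep^dL_{dc}&=km\,U_c-k\,u_c-k\,\ep_cQ=0,\\
\io^dM_{dc}&=-km\,S_c-\bigl(\na_cQ+m(m-2)S_c+\ep_cS\bigr)
+(m-1)r_c+(n-1)\ep_cS\\
&=-\na_cQ-(n-2)s_c+(m-1)(s_c-\bar s_c)\\
&=-\na_cQ-(k-1)s_c-(m-1)\bar s_c .
\end{align*}
The dual of the first line is $\io^dL_{dc}=0$. The last expression is its own
dual, so it also equals $\ep^d\bar M_{dc}$.
\end{proof}

It remains to recognise the connection $\kna=\na-\tPs$ of \cite{GS} in the
family \eqref{family}, and this is only a change of notation. Below, the free
form indices are $a^1,a^2,\ldots$ and are skewed over. Dots stand for those
not displayed, and a term is absent if a form in it displays more indices than
its degree. Put
$B_c(f)=C_{ca^1}{}^{pq}f_{pq\cdots}+C_{a^2a^1}{}^{pq}f_{pqc\cdots}$. The
definition in \cite[Proposition 3.7]{GS} is
\begin{equation}\label{Psi}
\tPs_cF=\tr{0}{-\tfrac12C_{a^1a^2c}{}^p\si_{p\cdots}}
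{\tfrac{(k-1)(k-2)}{2m}B_c(\si)}
{A_{a^1c}{}^p\si_{p\cdots}+\tfrac{k-1}{2m}T_c},
\end{equation}
where, with $\mu=(k+1)\al$,
\begin{align*}
T_c={}&\tfrac12(\na_cC_{a^1a^2}{}^{pq})\si_{pq\cdots}
+2A^p{}_{ca^1}\si_{p\cdots}-A^p{}_{a^1a^2}\si_{pc\cdots}
-\bg_{ca^1}A_{a^2}{}^{pq}\si_{pq\cdots}\\
&-B_c(\mu)-\tfrac{m-1}{k}C_{a^1a^2c}{}^p\nu_{p\cdots}.
\end{align*}

\begin{lem}\label{l.same}
Formula \eqref{closed} holds, that is, $\kna=\na^1$.
\end{lem}

\begin{proof}
The commutator definitions of $U_c$ and $S_c$, and their duals, give
$$
u_c=(m-1)U_c-Q\ep_c,\quad \bar u_c=(k-1)\bar U_c-Q\io_c,\quad
\bar s_c=(k-1)\bar S_c+\bar S\io_c .
$$
On $j$-forms write $V_c=2Q\io_c-(j-2)\bar U_c$. Then Lemma \ref{l.Theta} yields
\begin{gather*}
-(\Theta_c+\na_cE)F=\tr{0}{-mU_c\si}{V_c\si}{-mS_c\si+T'_c},\\
T'_c=\bigl(-\na_cQ+(k-1)\bar S_c+\bar S\io_c+\ep_cS\bigr)\si
-V_c\al-(m-1)U_c\nu .
\end{gather*}
For a $j$-form $f$, the definitions of $\ep$ and $\io$ give
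\begin{align*}
Qf&=-\tfrac12\tbinom j2C_{a^1a^2}{}^{pq}f_{pq\cdots}, &
U_cf&=\tfrac j2C_{a^1a^2c}{}^pf_{p\cdots},\\
\bar U_cf&=-\tbinom j2C_{ca^1}{}^{pq}f_{pq\cdots}, &
V_cf&=(j-2)\tbinom j2B_c(f),\\
Sf&=-\tbinom j2A_{a^1}{}^{pq}f_{pq\cdots}, &
S_cf&=-jA_{a^1c}{}^pf_{p\cdots},\\
\bar Sf&=\tfrac j2A^p{}_{a^1a^2}f_{p\cdots}, &
\bar S_cf&=jA^p{}_{ca^1}f_{p\cdots}.
\end{align*}
So the six terms of $T'_c$ are, in order, $\binom k2$ times the six terms of
$T_c$. The other three terms are $km$ times their counterparts in \eqref{Psi}.
\end{proof}

We can now prove \cite[Theorem 3.9]{GS}.

\begin{thm}\label{main}
Let $(M,[g])$ be a conformal manifold of dimension $n\geq3$ and any signature,
and let $1\leq k\leq n-1$.
\begin{itemize}
\item[(i)] The differential operator $\D:\cE^k[k+1]\to\Gamma(\cV)$ and the
connection $\kna=\na-\tPs$ on $\cV$, with $\tPs$ given by \eqref{Psi}, are
conformally invariant.
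\item[(ii)] $\D$ restricts to a bijection from the solutions of \eqref{ke} to
the $\kna$-parallel sections of $\cV$. Its inverse takes a section to its top
slot.
\item[(iii)] Taking the top slot maps the $\na$-parallel sections of $\cV$
injectively to solutions of \eqref{ke}, and $\tPs_c(\D\si)=0$ for each $\si$
in the image.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is contained in Lemmas \ref{l.D}, \ref{l.Theta} and \ref{l.same}.

(ii) Let $F$ have top slot $\si$, and write
$\chi_c:=\kna_cF=\tr{t_c}{\beta_c}{\gamma_c}{f_c}$. The top slot of $\tPs_cF$
is zero. Its third slot is a multiple of $(\bar u_c-\io_cQ)\si$, which is
killed by $\ep^c$ because $\ep^c\bar u_c=kQ$. So the criterion \eqref{norm}
for $F=\D\si$ may be applied to the slots of $\chi_c$ in place of those of
$\na_cF$. In particular, if $\chi_c=0$ then $F=\D\si$ and $\si$ solves
\eqref{ke}.

Conversely, let $\si$ solve \eqref{ke} and let $F=\D\si$. Then $t_c=0$ and
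$\ep^c\gamma_c=0$. By Proposition \ref{p.curv},
\begin{equation}\label{key}
N^d\bigl(\kna_d\chi_c-\kna_c\chi_d\bigr)=N^dK_{dc}F=0 .
\end{equation}
The top slot of the bracket is $-2\io_{[d}\beta_{c]}-2\ep_{[d}\gamma_{c]}$.
So, by \eqref{N} and \eqref{contr}, the middle slots of \eqref{key} say that
$$
k\beta_c+\io_c\ep^d\beta_d=0,\qquad
m\gamma_c+\ep_c\io^d\gamma_d+\io_c\io^d\beta_d=0 .
$$
Applying $\ep^c$ to the first equation gives $(2k+2)\ep^d\beta_d=0$, and hence
$\beta_c=0$. Applying $\io^c$ to the second gives $(2m+2)\io^d\gamma_d=0$, and
hence $\gamma_c=0$. Now $\chi_c$ lies in the bottom slot, on which $\tPs$
vanishes. The middle slots of the bracket are thus $2\ep_{[d}f_{c]}$ and
$-2\io_{[d}f_{c]}$, and the bottom slot of \eqref{key} says that
$$
(n-2)f_c+\io_c\ep^df_d+\ep_c\io^df_d=0 .
$$
Applying $\ep^c$ and $\io^c$ gives $(n+k-1)\ep^df_d=0$ and
$(n+m-1)\io^df_d=0$. As $n\geq3$ we conclude that $f_c=0$. So $\D\si$ is
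parallel for $\kna$.

(iii) If $\na_cF=0$ then, by Lemma \ref{l.D}, $F=\D\si$ and $\si$ solves
\eqref{ke}. Thus $\si$ determines $F$, and by (ii) we have
$\tPs_c(\D\si)=\na_cF-\kna_cF=0$.
\end{proof}

\noindent{\bf Remarks:} 1.\ By \eqref{gauge}, every $\na^\lambda$ is an
invariant prolongation of \eqref{ke}, with splitting operator
$\bigl(1+\frac{1-\lambda}{km}E\bigr)\D$. The simplest is
$\na^0=\na+\frac1{km}\Theta$. It differs from the normal connection by a term
that is algebraic in the tractor curvature, and the term $\na_cC$ of
\eqref{Psi} does not appear in it.

2.\ The family \eqref{family} also contains the connection of \cite{Ham,HSSS}.
Write $\partial^*$ for the Kostant codifferential. By \cite[Theorem 1.2]{HSSS}
there is exactly one connection $\na+\Phi$ such that $\Phi$ has positive
homogeneity, $\Phi F\in\operatorname{im}\partial^*$ for all $F$, and the
curvature is annihilated by $\partial^*$. For $\cV$ the first homology lies in
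the top slot \cite[Section 4.1]{Ham}. Hence a $1$-form $\chi_c$ with zero top
slot and $N^c\chi_c=0$ lies in $\operatorname{im}\partial^*$. Lemmas
\ref{l.id} and \ref{l.Theta} give $N^c\Theta_c=(k-m)E$ and $N^c\na_cE=-nE$.
Since $\Theta_c$ and $\na_cE$ move each slot strictly downwards, Proposition
\ref{p.curv} shows that this connection is $\na^\lambda$ with
$\lambda=(2k-n)/n$. It is therefore conjugate to $\kna$, by the automorphism
$1-\frac{2}{kn}E$.

\end{document}
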